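# Percolation thresholds of half-plane random maps from a single peeling step

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Angel and Curien on the bond and face percolation thresholds of the uniform half-plane triangulations and quadrangulation, including the absence of an infinite cluster at criticality. Let $D$ be the distance along the boundary from the root to the first infinite cluster. One peeling step does not change the law of $D$, so the mean change of $D$ is zero. This observation replaces the exploration process, its boundary conditions, the random walk theory and the zero–one law.

## 1. Introduction

### The theorem

Fix one of three classes of rooted planar maps: triangulations (type 1), loopless triangulations (type 2), or quadrangulations. Let $d\in\{3,4\}$ be the degree of the inner faces. Let $\mathcal M_{n,m}$ be the set of maps of the class with $n$ inner vertices and a simple boundary of length $m$, rooted on the boundary. The single edge counts as an element of $\mathcal M_{0,2}$.

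The possible perimeters in the three classes are $m\ge1$, $m\ge2$ and even $m\ge2$. We quote two facts, both from the construction of the half-plane map.

**(F1) Enumeration** ([Kr], [GJ], [BG] for the three classes). For each possible perimeter $m$,
$$\#\mathcal M_{n,m}\sim C(m)\,\rho^n n^{-5/2}\quad(n\to\infty).$$
As $m\to\infty$ through possible perimeters, $C(m)\sim\kappa\,\alpha^m\sqrt m$. Here $\kappa>0$, and $\rho,\alpha$ are in the table below. We put $C(m)=0$ for all other integers $m$.

**(F2) The half-plane map** ([A2], [CM]). As $n\to\infty$ and then $m\to\infty$, a uniform element of $\mathcal M_{n,m}$ converges locally in law to a map $M$. This map is locally finite and one-ended, and its boundary is a bi-infinite simple path.

In *bond percolation* each edge of $M$, including each boundary edge, is open independently with probability $p$. In *face percolation* each inner face is open independently with probability $p$, and faces are adjacent if they share an edge.

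**Theorem** (Angel–Curien [AC, Theorem 1]). *With $\delta$ as in the table, put*
$$p_c^{\rm bond}=\frac{\delta}{2+\delta},\qquad p_c^{\rm face}=\frac{2+\delta}{2+2\delta}.$$
*In either model, for almost every $M$, an infinite open cluster exists with probability $1$ if $p>p_c$ and with probability $0$ if $p\le p_c$.*

| class | $\rho$ | $\alpha$ | $\delta$ | $p_c^{\rm bond}$ | $p_c^{\rm face}$ |
|---|---|---|---|---|---|
| type 1 | $12\sqrt3$ | $12$ | $1/\sqrt3$ | $(2\sqrt3-1)/11$ | $(5-\sqrt3)/4$ |
| type 2 | $27/2$ | $9$ | $2/3$ | $1/4$ | $4/5$ |
| quadrangulations | $12$ | $\sqrt{54}$ | $1$ | $1/3$ | $3/4$ |

### Earlier proofs

The proof in [AC] uses Angel's peeling process [A1] and has five parts.

1. The means of one peeling step are computed from exact formulas for the partition functions. The details are left to computer algebra.
2. For each model, a boundary condition and an exploration that preserves it are chosen. The peeling steps are shown to be i.i.d.
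3. A topological argument ties the exploration to the cluster. For bond percolation, it also takes repeated trials to show that the cluster is blocked.
4. A boundary length is compared with a random walk. This uses the law of large numbers and, at $p_c$, the oscillation of centred walks.
5. The boundary condition is removed by a further exploration. Ergodicity then gives the almost sure statement.

The simplest later proofs I know use Budd's lazy peeling [Bu]; see Curien's lecture notes [Cu], and [BCMa], [CR]. They treat bipartite Boltzmann maps with a non-simple boundary. Budd and Curien [BC, Theorem 2] obtain the thresholds for a simple boundary, which covers the quadrangular case above. These works apply to many more maps and make part 1 conceptual, but they still run an exploration and analyse a random walk. Related peeling results are in [MN] and [Ri]. For finite triangulations, [BCMi] obtains the value $(2\sqrt3-1)/11$ by generating functions.

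### What is new

The theorem is not new. The contribution is the argument of Section 3, which replaces parts 2–5.

- The map is modified once. There is no exploration, interface, stopping time or random walk.
- The configuration is always i.i.d., so there is no boundary condition to preserve or remove.
- The critical case and the almost sure statement come from the same two inequalities that locate $p_c$. No recurrence theorem, ergodicity or zero–one law is used.

Section 2 proves what is needed about one peeling step directly from (F1) and (F2), without evaluating any partition function. No lemma of [AC] is assumed.

Several ingredients are borrowed. Lemma 1 is Angel's spatial Markov property, with its usual proof. The harmonic function in Lemma 2 appears in [CLG] and [Bu]. The modification in Section 3 is adapted from one step of the explorations of [AC]. The relation it yields is a form of Lindley's equation for a queue [Li], and Lemma 4 is a standard device in queueing and ergodic theory. I have not seen this equation used for percolation on maps.

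## 2. Removing one face

Consider a map with a simple boundary of length at least $2$, with an inner face $f$ on its root edge $e_0$. Besides the two ends of $e_0$, the face $f$ has $d-2$ corners. Suppose $j$ of these lie on the boundary. They cut the other $d-1$ sides of $f$ into $j+1$ *arcs*. Each arc, together with a possibly empty stretch of the boundary, encloses a map with a simple boundary. This is Tutte's decomposition.

A *piece* $Q$ consists of:

- a choice of the $j$ corners;
- a choice of one arc, called *exposed*;
- finite maps, called *holes*, behind the other $j$ arcs.

If $j\ge1$, each arc has length at most $d-2$, while every map of the class has perimeter at least $d-2$. So any map of the class can be glued behind any of these arcs, and its perimeter determines the length of its stretch.

Let $\mathcal E$ be the length of the exposed arc. Let $L$ and $R$ be the total lengths of the holes' stretches to the left and to the right of $e_0$. *Removing $Q$* means keeping only the map behind the exposed arc. This changes the perimeter by
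$$Y=\mathcal E-1-L-R\le2$$
and lowers the number of inner vertices by some number $v$. If the holes have $n_i$ inner vertices and perimeters $\ell_i$, then $\sum_i\ell_i=L+R+d-1-\mathcal E$. Hence
$$v=(d-2-j)+\sum_{i=1}^j n_i,\qquad Y=(d-2-j)+\sum_{i=1}^j(1-\ell_i).\tag{1}$$

Since $M$ is one-ended, it contains exactly one piece at its root. Removing it leaves a half-plane map $M'$. We regard $\mathcal E,L,R,Y$ as random variables attached to this piece.

**Lemma 1.** *The law of $M$ is invariant under shifting the root along the boundary. The piece of $M$ equals $Q$ with probability $\rho^{-v}\alpha^{Y}$. Given this, $M'$ has the law of $M$ when rooted at any prescribed boundary edge.*

*Proof.* The uniform law on $\mathcal M_{n,m}$ is shift invariant. Removal is a bijection from the maps in $\mathcal M_{n,m}$ that contain $Q$ onto $\mathcal M_{n-v,m+Y}$. So, given $Q$, the remainder is uniform. By (F1), the probability of containing $Q$ is
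$$\frac{\#\mathcal M_{n-v,m+Y}}{\#\mathcal M_{n,m}}\ \xrightarrow[n\to\infty]{}\ \rho^{-v}\frac{C(m+Y)}{C(m)}\ \xrightarrow[m\to\infty]{}\ \rho^{-v}\alpha^Y.$$
The presence of $Q$, together with any given ball of the remainder, is determined by a finite ball around the root. So all three statements pass to the local limit. ∎

**Lemma 2.** $\mathbb E[\mathcal E]=1+\delta$ *and* $\mathbb E[L]=\mathbb E[R]=\delta/2$.

*Proof.* Put $a=\alpha/\rho$ and $s=\sum_{n,\ell}\#\mathcal M_{n,\ell}\,\rho^{-n}\alpha^{1-\ell}$. By (1) and Lemma 1, each choice of $j$ corners and an exposed arc has probability $a^{d-2-j}s^j$.

For triangulations, $\mathcal E=2$ with probability $a=\delta$, and otherwise $\mathcal E=1$.

For quadrangulations, the probabilities sum to $a^2+4as+3s^2=1$. As $a^2=3/8$, this forces $s=a/3$. For each choice of corners the arcs have total length $3$, so
$$\mathbb E[\mathcal E]=3(a^2+2as+s^2)=2.$$

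A piece and its mirror image have the same probability, so $L$ and $R$ have the same law. It remains to prove $\mathbb E[Y]=0$.

For fixed $m\ge2$ and $n\ge1$, Tutte's decomposition writes $\#\mathcal M_{n,m}$ as a finite sum of convolutions, with one factor for each arc. If $x_n\sim xn^{-5/2}$ and $y_n\sim yn^{-5/2}$, then splitting the sum at $n/2$ and using dominated convergence gives
$$\sum_{k=0}^n x_ky_{n-k}\sim\Big(x\sum_k y_k+y\sum_k x_k\Big)n^{-5/2}.$$
Apply this to the sequences $\rho^{-n}\#\mathcal M_{n,\ell}$, twice if there are three arcs. In the limit, one arc contributes a factor $C(\cdot)$ and the finite maps behind the other arcs are summed freely. This is a sum over pieces:
$$C(m)=\sum_Q\rho^{-v}C(m+Y).$$
With $h(m)=\alpha^{-m}C(m)$, it reads
$$h(m)=\mathbb E[h(m+Y)]\qquad(m\ge2).\tag{2}$$
(For quadrangulations $Y$ is even, and both sides vanish for odd $m$.)

Let $H(t)=\sum_{m\le t}h(m)$. By (2), $\mathbb E[H(t+Y)-H(t)]$ is the same for all integers $t\ge1$. Therefore
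$$W_t=\frac{H(t+Y)-H(t)}{\sqrt t}$$
satisfies $\mathbb E[W_t]\to0$. By (F1), $W_t\to\kappa Y$ for triangulations and $W_t\to\kappa Y/2$ for quadrangulations. Since $Y\le2$, there is a constant $c$ with $W_t\le 2c$ and $|W_t|\le c|Y|$. Fatou's lemma gives $\mathbb E[Y]\ge0$, so $Y$ is integrable. Dominated convergence then gives $\mathbb E[Y]=0$. ∎

In particular $\delta=\mathbb E[L+R]$, which is its definition in [AC].

## 3. Proof of the theorem

Fix $p\in(0,1)$ and one of the two models. Let $\omega$ be the rooted map $M$ together with the states of its edges or faces. Identify the boundary with $\mathbb Z$ and write $e_k=\{k-1,k\}$, with $e_0$ the root edge. The exposed arc then runs from $-1-L$ to $R$.

For $k\ge0$, *port $k$* is the vertex $k$ in bond percolation and the edge $e_k$ in face percolation. In the second case, clusters and paths from the port start at the inner face on $e_k$. The cluster of a closed face is empty. For $1\le N\le\infty$ put
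$$D_N=\inf\{k\ge0:\text{the cluster of port $k$ has size at least }N\},\qquad D=D_\infty.$$
Then $D_N\uparrow D$ as $N\to\infty$.

For finite $N$ we have $D_N<\infty$ almost surely. Indeed, the graph on which we percolate is infinite, connected and locally finite. So it contains infinitely many disjoint paths of length $N$ starting at ports, and almost surely one of them is open.

### One step

Look at the state of $e_0$ (bond) or of $f$ (face), and define a new configuration $\omega'$ as follows.

| case | configuration $\omega'$ | port $0$ of $\omega'$ | $A$ | $B$ |
|---|---|---|---|---|
| bond, $e_0$ open | resample the state of $e_0$ | vertex $-1$ | $1$ | $0$ |
| bond, $e_0$ closed | restrict to $M'$ | vertex $R$ | $0$ | $R$ |
| face, $f$ open | restrict to $M'$ | leftmost exposed edge | $\mathcal E$ | $R+1$ |
| face, $f$ closed | restrict to $M'$ | $e_{R+1}$ | $0$ | $R+1$ |

In each row, the list of ports loses its first $B$ entries and gains $A\le3$ new entries at the front. Put $X=A-B$. A retained port $k\ge B$ has number $k+X$ in $\omega'$. By Lemma 2, $X$ is integrable and
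$$\mathbb E[X]=\begin{cases}p-(1-p)\delta/2&\text{(bond)},\\ p(1+\delta)-1-\delta/2&\text{(face)}.\end{cases}$$
Thus **$\mathbb E[X]>0$ if and only if $p>p_c$.**

Condition on the row. In the last three rows, condition also on the piece and on the states of all discarded edges or faces. By Lemma 1, the conditional law of $\omega'$ is always the law of $\omega$. Hence $\omega'$ is independent of these data, and in particular of $X$. Primes will denote quantities computed in $\omega'$.

**Lemma 3.**

(a) *If $D_N'<\infty$, then $D_N\le(D_N'-X)^+$.*

(b) *If $4\le D'<\infty$, then $D=D'-X$.*

(c) *$\mathbb P(X<0)>0$, and the set $\{k<\infty:\mathbb P(D=k)>0\}$ has no largest element.*

*Proof.* (a) The $\omega'$-cluster of each new port lies in the $\omega$-cluster of port $0$. So if $D'_N<A$, then $D_N=0$. Otherwise, port $D'_N$ of $\omega'$ is port $D'_N-X$ of $\omega$. Everything open in $\omega'$ is open in $\omega$, so $D_N\le D'_N-X$.

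(b) As $D'\ge A$, the proof of (a) gives $D\le D'-X<\infty$. Take an infinite self-avoiding open path $\gamma$ of $\omega$ from port $D$. We claim that one of the following holds:

1. $\gamma$ is an open path of $\omega'$ from a retained port;
2. a tail of $\gamma$ is an open path of $\omega'$ from one of the first four ports of $\omega'$.

*Bond, $e_0$ open.* If $\gamma$ avoids $e_0$, then 1 holds. Otherwise 2 holds for the part of $\gamma$ after $e_0$.

*Bond, $e_0$ closed.* Without $e_0$, the left holes are attached to the rest of the map only at $-1-L$, and the right holes only at $R$. The holes are finite, so $\gamma$ never enters them from $M'$. If $\gamma$ starts in $M'$, then 1 holds. Otherwise it enters $M'$ at $R$, and 2 holds.

*Face.* A path of faces can leave a hole only through $f$. If $\gamma$ avoids $f$, it therefore lies in $M'$, and 1 holds. Otherwise $f$ is open, and $\gamma$ leaves it across an exposed edge and then stays in $M'$. So 2 holds.

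This proves the claim. The assumption $D'\ge4$ excludes 2, and 1 gives $D'\le D+X$.

(c) Since $\mathbb E[R]>0$, for some $b\ge1$ the following event has positive probability: we are in the second or fourth row, $B=b$, and everything discarded is closed. On this event $X=-b$ and $D=D'+b$. The event is independent of $D'$, so $\mathbb P(D=k)>0$ implies $\mathbb P(D=k+b)>0$. ∎

### Taking expectations

The next lemma lets us use "mean change zero" without knowing that $D$ has a finite mean.

**Lemma 4.** *Let $U,U'$ be finite nonnegative random variables with the same law, and let $Z$ be integrable. If $U'-U\ge Z$, then $\mathbb E[Z]\le0$. If $U'-U\le Z$, then $\mathbb E[Z]\ge0$.*

*Proof.* The variable $\min(U',t)-\min(U,t)$ has mean zero and lies between $0$ and $U'-U$. In the first case it is thus at least $-|Z|$. Let $t\to\infty$ and apply Fatou's lemma. For the second case, exchange $U$ and $U'$. ∎

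**If $\mathbb E[X]>0$, then $D<\infty$ almost surely.** Put $g(t)=\mathbb E[t^+-(t-X)^+]$. This function is bounded by $\mathbb E|X|$, and has limits $g(+\infty)=\mathbb E[X]$ and $g(-\infty)=0$.

For finite $N$ and $K\ge0$, let $U=(D_N-K)^+$. By Lemma 3(a),
$$U'-U\ge(D'_N-K)^+-(D'_N-K-X)^+.$$
Lemma 4 and independence give $\mathbb E[g(D_N-K)]\le0$. Let $N\to\infty$ and then $K\to\infty$. Bounded convergence yields
$$\mathbb E[X]\;\mathbb P(D=\infty)\le0,$$
which proves the assertion.

**If $\mathbb P(D<\infty)>0$, then $\mathbb E[X]>0$.** By Lemma 3(c), choose a finite $K\ge4$ with $\mathbb P(D=K)>0$. Let $U=(D-K)^+$ if $D<\infty$, and $U=0$ otherwise.

If $K\le D'<\infty$, then $U'-U\le X$ by Lemma 3(b). Also, unless $K<D'<\infty$, we have $U'=0$ and so $U'-U\le0$. Hence
$$U'-U\le X\,\mathbf 1_{\{K<D'<\infty\}}+\min(X,0)\,\mathbf 1_{\{D'=K\}}.$$
Lemma 4 and independence give
$$\mathbb E[X]\;\mathbb P(K<D<\infty)\ \ge\ \mathbb E[(-X)^+]\;\mathbb P(D=K)\ >\ 0,$$
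which proves the assertion.

### Conclusion

If $p>p_c$, then $D<\infty$ almost surely, so there is an infinite cluster almost surely.

If $p\le p_c$, then $D=\infty$ almost surely. Suppose an infinite cluster existed with positive probability. Opening a finite path from port $0$ to it would give $\mathbb P(D=0)>0$, a contradiction.

By Fubini's theorem, for almost every $M$ these statements hold at $p_c$ and at all rational $p\in(0,1)$. Monotonicity extends them to every $p$. The theorem is proved. ∎

## 4. The dual thresholds

This section is not needed for the theorem. Angel and Curien also show that the two dual models have thresholds $1-p_c^{\rm bond}$ and $1-p_c^{\rm face}$. The same proof gives this, with no infinite cluster at criticality. Only the step $\omega\mapsto\omega'$ and the verification of Lemma 3 change.

**Dual bond percolation.** Two inner faces are joined across each open edge. Port $k$ is $e_k$. Its cluster is that of the inner face on $e_k$ if $e_k$ is open, and is empty otherwise.

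- If $e_0$ is open, use the third row of the table. Lemma 3(a) and (b) follow as for face percolation.
- If $e_0$ is closed, resample it and make $e_1$ the new port $0$. Then $(A,B)=(0,1)$ and $D_N=D'_N+1$ for all $N$, which gives (a), (b) and (c).

Here $\mathbb E[X]=p(1+\delta/2)-1$, so the threshold is $2/(2+\delta)$.

**Dual face percolation.** Open inner faces are adjacent if they share a vertex. Equivalently, join two vertices when they lie on a common open inner face. Port $k$ is the vertex $k$.

- If $f$ is closed, use the second row of the table, with the same proof of Lemma 3.
- If $f$ is open, restrict to $M'$ and make $-1-L$ the new port $0$, so that $(A,B)=(\mathcal E,R)$. The new ports lie on $f$, which gives (a). If $\gamma$ uses a discarded face, its last such step ends on the exposed arc. This is at one of the first $\mathcal E+1\le4$ ports of $\omega'$, which gives (b).

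Here $\mathbb E[X]=p(1+\delta)-\delta/2$, so the threshold is $\delta/(2+2\delta)$.
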